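\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\del}{\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\wQ}{\widetilde{Q}}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Ribbon quivers and arc systems]{Ribbon quivers, arc systems and the field theory of a pre-Calabi-Yau category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich, Takeda and Vlassopoulos showed that a \textsc{prop} of ribbon quivers acts on the Hochschild chains and morphism complexes of any pre-Calabi-Yau category, and that it computes the twisted homology of moduli spaces of open-closed surfaces. Their proof uniformizes surfaces by quadratic differentials with poles of higher order. We give a short proof that needs only the elementary topology of arcs. The quivers drawn on a fixed surface form a complex of free modules over its mapping class group, and an induction on arcs shows that the cohomology of this complex is spanned by a single quiver.
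\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chains on moduli spaces of surfaces act on the Hochschild complex of a cyclic $A_\infty$-category \cite{Cos,KS,WW}. The formulas for this action contract tensors along the edges of a ribbon graph, so they require finite-dimensional morphism spaces. A pre-Calabi-Yau (pre-CY) structure replaces the pairing by a family of operations with several outputs. These can be composed, with no finiteness assumption, along any \emph{ribbon quiver}, that is, a ribbon graph with directed edges and no directed cycle. The main theorem of Kontsevich, Takeda and Vlassopoulos \cite[Thm.~1]{KTV} says that ribbon quivers still carry the whole homology of moduli space.

Our purpose is to give an elementary proof of that theorem. The quivers span a colored dg \textsc{prop} $Q^d$, which is a sum of complexes $Q^d(S)$ indexed by the types of open-closed cobordisms $S$. We write $\cM(S)$ for the moduli space of $S$, and $\cL$ for the graded local system $\det H_1(S,\del_\out S)$ on it. All definitions are recalled below.

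\begin{theorem}\label{thm:main}
Let $d$ be an integer.
\begin{enumerate}
\item[(a)] For every pre-CY category $\cA$ of dimension $d$, the \textsc{prop} $Q^d$ acts on the Hochschild complex $C_*(\cA)$ and the morphism complexes $\cA(X,Y)$. (If $\cA$ is not strictly unital, one omits the two cobordisms that represent the unit.) In particular, for $m,n\ge1$ a connected cobordism $S$ from $m$ circles to $n$ circles gives a chain map
\[ Q^d(S)\otimes C_*(\cA)^{\otimes m}\to C_*(\cA)^{\otimes n}. \]
\item[(b)] For every open-closed cobordism $S$ there is an isomorphism
\[ H^{*}(Q^d(S))\cong H_{-*}(\cM(S),\cL^{\otimes d}). \]
Under these isomorphisms, composition in $Q^d$ is induced by gluing.
\end{enumerate}
\end{theorem}

Suppose that $S$ is connected of genus $g$ and is bounded by $m$ incoming and $n$ outgoing circles. Then $\cM(S)$ is the space $\cM_{g,\vec m,\vec n}$ of Riemann surfaces with marked points and tangent directions. By Poincar\'e duality, (b) identifies $H^*(Q^d(S))$ with the compactly supported cohomology $H_c^{\dim+*}(\cM_{g,\vec m,\vec n},\cL^{\otimes d})$. The linear dual of $Q^d(S)$ computes the ordinary cohomology, with dual coefficients.

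\subsection{Outline of the argument}
Part (a) follows formally from the \textsc{prop} axioms, which we check in Section~\ref{sec:prop}. The main point is (b). In \cite{KTV} it is obtained from a cell decomposition of moduli space. That decomposition is built from the theory of meromorphic quadratic differentials of Gupta and Wolf \cite{GW}, a procedure that shrinks the outgoing cylinders, and a height function on metric graphs.

We use instead the complex $\wQ^d(S)$ of quivers drawn on $S$ up to isotopy. The mapping class group permutes these freely, so it suffices to show that $\wQ^d(S)$ is a resolution of $\cL^{\otimes d}$. Each quiver is dual to a system of arcs on $S$, and there are three steps.
\begin{enumerate}
\item The quivers dual to a fixed arc system cancel in pairs, except for one (Lemma~\ref{lem:fiber}).
\item Requiring the arc system to contain one more arc does not change the cohomology (Proposition~\ref{prop:add}). Hence $\wQ^d(S)$ has the cohomology of the quivers dual to one maximal system, which is a line.
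\item The action on the pre-CY algebra $\kk$ identifies this line, together with its degree and the action of the mapping class group (Theorem~\ref{thm:resolution}).
\end{enumerate}
No cell decomposition is constructed and no orientations of cells are compared. We do not assume any graph model of moduli space, nor the contractibility of the arc complex. On the other hand, we do not recover the uniformization of \cite[Sec.~7]{KTV}, which is of independent interest.

\subsection{Relation to existing literature}
The \textsc{prop} and the formulas for its action are those of \cite{KTV}, and the closed part goes back to Tradler and Zeinalian \cite{TZ}. Section~\ref{sec:prop} verifies their construction. The way we deduce the action from composition, and the cancellation in Lemma~\ref{lem:unit}, follow the treatment of black-and-white graphs by Wahl and Westerland \cite{WW}, which builds on \cite{Cos}.

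Step (1) adapts the spanning forest argument used by \v{Z}ivkovi\'c \cite{Ziv} and by Andersson, Willwacher and \v{Z}ivkovi\'c \cite{AWZ} to compare directed acyclic graphs with undirected ones. Merkulov \cite{Mer1,Mer2} has computed the cohomology of related complexes of ribbon quivers, which model moduli spaces without tangent directions, by comparing them with undirected ribbon graph complexes. In the same spirit, one could approach (b) by reducing it to the theorem of Costello and Egas Santander \cite{Cos,Ega} on black-and-white graphs. Step (2) takes the place of that theorem.

The surgery in Lemma~\ref{lem:surgery} is Hatcher's \cite{Hat}; see also \cite{HV}. Induction by cutting along arcs appears in the proofs of the ribbon graph theorem in \cite{Gia,Ega}. What we add is to run the induction on the quiver complex itself, using only the arcs that end at one point. Polygons then stop being exceptional, and even the acyclicity of associahedra comes out of the same induction.

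\section{Background material}

We work over a field $\kk$, with cohomological grading and the Koszul sign rule. The line $\det W$ is the top exterior power of $W$, placed in degree $\dim W$. The determinant of a finite set is that of its span. We fix an integer $d$ and a set of objects.

\subsection{Open-closed cobordisms}
An \emph{open-closed cobordism} is a compact oriented surface $S$ together with disjoint parametrized circles and intervals in $\del S$. Each of these is declared to be an input or an output, and they are numbered. The rest of $\del S$ is \emph{free}, and each of its components is labeled by an object. Circles have the color $*$, and the color of an interval is the pair of labels at its ends. We always assume that \emph{each component of $S$ has an output, and has some boundary other than outgoing circles}. This is preserved when we glue the outputs of $S_1$ to the inputs of $S_2$ to form $S_2\circ S_1$.

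Let $\Mod(S)$ be the group of isotopy classes of oriented diffeomorphisms that preserve the labels and fix the inputs and outputs pointwise. As in \cite{KTV}, the moduli space $\cM(S)$ is understood as a classifying space of $\Mod(S)$. Teichm\"uller theory enters only through the classical fact that $\cM_{g,\vec m,\vec n}$ is such a space.

The homology of $(S,\del_\out S)$ is concentrated in degree one. We put
\[ \cL(S)=\det H_1(S,\del_\out S;\kk), \]
a one-dimensional representation of $\Mod(S)$ in degree $N(S)=-\chi(S,\del_\out S)\ge 0$. The exact sequence of the triple $(S_2\circ S_1,S_2,\del_\out S_2)$ gives
\begin{equation}\label{eq:L}
\cL(S_2\circ S_1)=\cL(S_2)\otimes\cL(S_1).
\end{equation}

Two connected cobordisms have no input and $N=0$: the disc with one outgoing interval, and the annulus bounded by an outgoing and a free circle. We call them \emph{unit components}. Since $N$ is additive, cobordisms without unit components are closed under gluing.

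\subsection{Diagrams}
\begin{definition}
A \emph{diagram} is a finite ribbon graph with directed edges and no directed cycle, each of whose vertices is of one of the following kinds:
\begin{itemize}
\item a \emph{black} vertex, which has at least one outgoing edge;
\item a \emph{white} vertex, which is a sink with a distinguished \emph{start} edge;
\item an \emph{open output}, which is a univalent sink;
\item an \emph{open input}, a \emph{closed input} or a \emph{unit}, each a univalent source.
\end{itemize}
The \emph{outputs} are the white vertices and the open outputs. Inputs and outputs are numbered. The face (boundary cycle) of a closed input contains no other input and no open output.
\end{definition}

A black vertex is a \emph{stub} if it is univalent, and \emph{passing} if it has one incoming and one outgoing edge. Otherwise it is \emph{stable}, and a diagram is stable if all its black vertices are. A \emph{product} is a black vertex with two incoming edges and one outgoing edge. Its inputs are ordered by the cyclic order, starting after the outgoing edge.

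A diagram $\Gamma$ thickens to a cobordism $S(\Gamma)$. We remove a small disc around each white vertex, which creates an outgoing circle based where the start edge arrives. A closed input is the base point of an incoming circle, and open inputs and outputs are the midpoints of intervals. Labels on the free boundary are part of the data of $\Gamma$.

A \emph{drawing} of $\Gamma$ on $S$ is an isotopy class of isomorphisms of cobordisms $S(\Gamma)\to S$. Every component of $\Gamma$ has an output, so $\Gamma$ has no automorphisms. Therefore $\Mod(S)$ acts freely on the diagrams drawn on $S$, and its orbits are the diagrams of type $S$. All the operations below can be carried out on the surface, and all the identities hold for drawn diagrams.

Each diagram is taken together with an \emph{orientation}, an element $\omega$ of the line
\begin{equation}\label{eq:or}
\ori(\Gamma)=\det(\text{black vertices})\otimes\det(\text{units})^{-1}\otimes\cL(S(\Gamma))^{\otimes(d-3)}.
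\end{equation}
The pair $(\Gamma,\omega)$ is linear in $\omega$, and its degree $|\Gamma|$ is that of $\omega$.

\subsubsection{Splittings}
A \emph{splitting} of a black or white vertex $v$ replaces it by an edge $u\to w$ whose contraction gives back $v$, with $u$ black and $w$ of the same kind as $v$. If a start edge moves to $u$, the new edge becomes the start. The splitting is oriented by $u\wedge\omega$, where $w$ takes the place of $v$ in $\omega$. We write $\delta\Gamma$ for the sum of all splittings. For stable $\Gamma$, we write $\del\Gamma$ for the sum of the stable ones.

\begin{lemma}\label{lem:unstable}
If $\Gamma$ is stable, then $\delta\Gamma-\del\Gamma$ is the sum of the diagrams obtained by adding one vertex $u$ in the following ways:
\begin{enumerate}
\item[(i)] a stub in an angle of a black or white vertex, oriented by $u\wedge\omega$;
\item[(ii)] a passing vertex on an edge from an input or a unit to a black or white vertex, oriented by $u\wedge\omega$;
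\item[(iii)] a passing vertex on an edge from a black vertex to an open output, oriented by $-u\wedge\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
An unstable splitting adds either a stub or a passing vertex. A passing vertex $u$ on a given edge arises from splitting the head, with orientation $u\wedge\omega$, and from splitting the tail, with orientation $-u\wedge\omega$. These terms cancel when both ends can be split.
\end{proof}

\subsubsection{Units}
We impose two relations on diagrams.
\begin{enumerate}
\item[(R1)] If a unit $\iota$ is attached to a product $t$, let $\Gamma'$ be obtained by erasing both and joining the other two edges of $t$. Then $(\Gamma,t\wedge\iota^{-1}\wedge\omega)=\pm(\Gamma',\omega)$, with sign $+$ if the unit is the first input of $t$ and $-$ if it is the second.
\item[(R2)] If a unit is attached to any other black vertex, or to a white vertex by an edge that is not the start, then $\Gamma=0$.
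\end{enumerate}

\begin{lemma}\label{lem:unit}
Let $v$ be a black vertex carrying a unit, or a white vertex carrying a unit that is not the start. Modulo \textup{(R1)} and \textup{(R2)}, the splittings of $v$ sum to zero. If $v$ is white, or is stable and not a product, the same holds for its stable splittings.
\end{lemma}
\begin{proof}
By (R2), a splitting contributes only if the unit ends up on a product $t$. Then $t$ carries the unit, the new edge, and one of the half-edges $h_-,h_+$ that precede and follow the unit at $v$. Each choice occurs exactly once: $t$ is the tail of the new edge if $h_\pm$ is incoming, and its head otherwise. Relation (R1) turns both terms into $\Gamma$ with the unit deleted.

If $h_+$ is incoming, the orientation is $t\wedge\omega$ and the unit is the first input of $t$. If $h_+$ is outgoing, the orientation is $-t\wedge\omega$ and the unit is the second input. So the sign of this term is the same in both cases. For $h_-$ the words ``first'' and ``second'' are exchanged, and the two terms cancel. Under the last hypothesis both splittings are stable.
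\end{proof}

\subsection{Pre-Calabi-Yau categories}
Given graded vector spaces $\cA(X,Y)$, put $V(X,Y)=\cA(X,Y)[1]$. We write $V$ for whichever of these spaces is selected by the labels on the two sides of an edge. A \emph{corolla} is a connected diagram consisting of one black vertex, open inputs and open outputs.

\begin{definition}
A \emph{pre-CY structure of dimension $d$} assigns to each corolla $v$ a map of degree zero
\[ m_v:\ori(v)\otimes\bigotimes_{\text{inputs}}V\to\bigotimes_{\text{outputs}}V, \]
compatible with renumbering and equal to zero for stubs. We require that for every corolla $v$, the composites $m_w\circ m_u$ over all splittings $u\to w$ of $v$ sum to zero.
\end{definition}

Here \eqref{eq:L} identifies the orientation line of a composite with the product of those of its corollas. The corollas with one output give an $A_\infty$-structure $\mu$.

This is the definition of \cite{KTV}. If $v$ has $k$ outputs, then $\ori(v)$ has degree $1+(d-3)(k-1)$ and rotation acts on it by $(-1)^{(d-1)(k-1)}$. These are the degree and symmetry of their operation $m_{(k)}$. The line $\cL(S(\Gamma))$ is the determinant of the edges leaving black vertices, divided by that of the black vertices. So \eqref{eq:or} gives edges the parity $d-1$ and vertices the parity $d$, and our equation is the necklace equation with the signs of \cite[Sec.~6.1]{KTV}.

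A \emph{strict unit} is a family of elements $1_X\in V(X,X)$ of degree $-1$ such that
\[ \mu^2(1,a)=a,\qquad \mu^2(a,1)=(-1)^{|a|+1}a, \]
and every other operation vanishes when one of its inputs is a unit. These conditions are (R1) and (R2) at black vertices.

\begin{lemma}\label{lem:examples}
Adjoining strict units to a pre-CY category $\cA$ gives a pre-CY category $\cA^+$. The field $\kk$ is a strictly unital pre-CY algebra of dimension zero, if the bivalent source acts by $1\otimes1$ and the other operations besides $\mu^2$ vanish.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unit}, the equation holds whenever one of the inputs is a unit. For $\cA^+$, the remaining equations are those of $\cA$. For $\kk$, the remaining corollas have no inputs. In any splitting of such a corolla, $w$ has a single incoming edge, so $m_w=0$. Finally, the flip of the bivalent source acts by $-1$ both on its orientation line and on $1\otimes 1\in V\otimes V$.
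\end{proof}

The shifted Hochschild complex is spanned by cyclically composable words $a_0\otimes\dots\otimes a_l$ in $V$. Its differential $b$ applies $\mu$ to every cyclic subword, and the result becomes the initial letter if the subword contains $a_0$.

If $\cA$ is strictly unital, $C_*(\cA)[1]$ denotes the normalized complex, in which a word is zero if $a_i=1$ for some $i\ge1$. Otherwise, following \cite{KTV}, we use the non-unital complex. This is the subcomplex of the normalized complex of $\cA^+$ spanned by the words in $V$ and the words $1\otimes a_1\otimes\dots\otimes a_l$ with $l\ge1$. It is quasi-isomorphic to the ordinary Hochschild complex when $\cA$ is homologically unital; see \cite{Gan}.

\section{The PROP of ribbon quivers}\label{sec:prop}

\subsection{Generators and differential}
\begin{definition}
The space $P^d(S)$ is spanned by the stable diagrams of type $S$, modulo (R1) and (R2). A \emph{quiver} is a stable diagram to which neither relation applies.
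\end{definition}

The quivers form a basis of $P^d(S)$. Indeed, (R1) lowers the number of vertices and does not change the kind of any other vertex. The order in which the relations are applied could therefore matter only at a product carrying two units, and there both choices give the same result.

The \textsc{prop} $P^d$ will act on the shifted spaces $V$ and $C_*(\cA)[1]$. We define $Q^d$ to be its tensor product with the endomorphism \textsc{prop} of $\kk[-1]$, which then acts on the unshifted spaces. Thus $Q^d(S)$ is $P^d(S)$ shifted by a line on which $\Mod(S)$ acts trivially.

\begin{remark}
In $Q^d$, a black vertex with $k$ outgoing and $j$ incoming edges contributes $(d-2)k-j-d+4$ to the degree, and a white vertex of valence $j$ contributes $1-j$. These are the generators and degrees of \cite[Sec.~6]{KTV}, where closed inputs, white vertices and units are written $\times$, $\circ$ and $\mathbf 1$. We label the free circles in order to avoid infinite sums over objects. Giving them all the same label recovers the closed \textsc{prop} with unlabeled free circles.
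\end{remark}

\begin{lemma}\label{lem:differential}
The operator $\del$ is a differential on $P^d(S)$.
\end{lemma}
\begin{proof}
The orientation of a splitting can be written $(u-w)\wedge\omega$, where a white $w$ counts as zero. In this form a black $v$ may be replaced in $\omega$ by either $u$ or $w$. A term of $\del^2\Gamma$ has two new edges, and contracting either one leaves a stable splitting of $\Gamma$. So the term occurs twice, with the two factors $u-w$ in opposite orders, and $\del^2=0$.

A product has no stable splitting, so $\del$ respects (R1). It respects (R2) by Lemma~\ref{lem:unit}.
\end{proof}

\subsection{Compositions}
Let the outputs of $\Gamma_1$ have the same colors as the inputs of $\Gamma_2$, and glue the two surfaces. At an open color we join the two edges. At a closed color we have a white vertex of $\Gamma_1$, with edges $f_0,\dots,f_l$ beginning at the start, and a closed input $x$ of $\Gamma_2$. We delete both vertices and join $f_0$ to the edge of $x$. We then prolong $f_1,\dots,f_l$ by disjoint paths through the face of $x$, ending in angles of black or white vertices. We call these prolonged edges \emph{legs}.

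The composite $\Gamma_2\circ\Gamma_1$ is the sum over all the finitely many ways of placing the legs, with orientation $\omega_2\otimes\omega_1$. The paths cut the face of $x$ into discs, each of which merely enlarges a face of $\Gamma_1$. Hence every term is a diagram drawn on $S_2\circ S_1$. It is stable if $\Gamma_1$ and $\Gamma_2$ are.

\begin{proposition}\label{prop:prop}
With this composition and disjoint union, $P^d$ is a colored dg \textsc{prop}.
\end{proposition}
\begin{proof}
The identities are the single edges from an input to an output. Compatibility with disjoint union and renumbering is immediate. Composition is associative, because both bracketings of $\Gamma_3\circ\Gamma_2\circ\Gamma_1$ sum over the same systems of disjoint paths. A path for $\Gamma_1$ either stops at a black vertex of $\Gamma_2$, or crosses an outgoing circle of $S_2$ and stops on $\Gamma_3$.

We next check the relations. A stable vertex that receives a leg is not a product afterwards, and a leg is never a start edge. So (R2) in either factor gives (R2) in every term. If (R1) applies at a vertex $t$ of $\Gamma_2$, the terms with a leg at $t$ vanish, and the others are the terms for the diagram with $t$ erased. Relation (R1) in $\Gamma_1$ clearly commutes with composition.

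It remains to prove
\[ \del(\Gamma_2\circ\Gamma_1)=\del\Gamma_2\circ\Gamma_1+(-1)^{|\Gamma_2|}\,\Gamma_2\circ\del\Gamma_1 . \]
Splitting the black vertices of $\Gamma_1$ gives the corresponding part of the last term. Placing legs and then splitting a vertex of $\Gamma_2$ is the same as splitting it, possibly unstably, and then placing legs. So the rest of the left side consists of the stable terms of $\delta\Gamma_2\circ\Gamma_1$. These are $\del\Gamma_2\circ\Gamma_1$, together with the terms in which a vertex $u$ from Lemma~\ref{lem:unstable} receives enough legs to become stable. There are three cases.
\begin{itemize}
\item If $u$ lies on the edge of an open input or output, its face receives no legs, and there is no contribution.
\item If $u$ lies on the edge of a unit, then by (R2) it receives exactly one leg. This leg can arrive on either side of the unit, and the two terms cancel by (R1).
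\item If $u$ is a stub, or lies on the edge of a closed input, then its incoming edges are at least two consecutive edges of a white vertex of $\Gamma_1$. They include the start in the second case and not in the first. These terms are exactly the composites of $\Gamma_2$ with the stable splittings of white vertices of $\Gamma_1$. Their orientation is $u\wedge\omega_2\otimes\omega_1=(-1)^{|\Gamma_2|}\omega_2\otimes(u\wedge\omega_1)$, as required.\qedhere
\end{itemize}
\end{proof}

\subsection{Action on Hochschild chains}
Let $\cA$ be strictly unital for the moment. A diagram $\Theta$ without closed inputs defines a map $\ev(\Theta)$. We apply $m_v$ at the black vertices, insert $1$ at the units, and read the edges at each white vertex as a Hochschild word beginning at the start. This respects (R1) and (R2).

Write $D$ for the differential on a tensor product of copies of $V$ and $C_*(\cA)[1]$. For stable $\Theta$ we have
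\begin{equation}\label{eq:ev}
D\,\ev(\Theta)=\ev(\del\Theta)+(-1)^{|\Theta|}\ev(\Theta)\,D .
\end{equation}
To see this, evaluate $\delta\Theta$. The splittings of each black vertex give zero by the pre-CY equation, and those of the white vertices give $b\circ\ev(\Theta)$. Now apply Lemma~\ref{lem:unstable}. Stubs give zero, as do passing vertices next to units. The remaining passing vertices give the terms of \eqref{eq:ev} containing $\mu^1$ at the open inputs and outputs.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
A word $a_0\otimes\dots\otimes a_l$ is a value of $\ev$ on the diagram made of one white vertex and $l+1$ open inputs. So every elementary tensor of inputs has the form $\ev(I)(a)$, where $I$ is a disjoint union of such diagrams and of open identities. We define
\[ \Phi(\Gamma)\big(\ev(I)(a)\big)=\ev(\Gamma\circ I)(a). \]
If $a_i=1$ for some $i\ge1$, this unit travels along a leg and the result vanishes by (R2). So $\Phi(\Gamma)$ is defined on normalized chains.

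For every stable $\Theta$ without closed inputs we have
\begin{equation}\label{eq:phi}
\Phi(\Gamma)\,\ev(\Theta)=\ev(\Gamma\circ\Theta),
\end{equation}
since on the right we may evaluate the vertices of $\Theta$ first. Taking $\Theta=\Gamma_1\circ I$ and using associativity gives $\Phi(\Gamma_2)\Phi(\Gamma_1)=\Phi(\Gamma_2\circ\Gamma_1)$. By \eqref{eq:ev}, \eqref{eq:phi} and the Leibniz rule,
\begin{align*}
D\,\Phi(\Gamma)\,\ev(I)&=\ev(\del\Gamma\circ I)+(-1)^{|\Gamma|}\big(\ev(\Gamma\circ\del I)+\ev(\Gamma\circ I)D\big)\\
&=\Phi(\del\Gamma)\,\ev(I)+(-1)^{|\Gamma|}\Phi(\Gamma)\,D\,\ev(I).
\end{align*}
Thus $\Phi$ is a chain map. It visibly respects identities, disjoint unions and renumbering, so it is an action.

For general $\cA$, we apply this to $\cA^+$. We must check that a quiver without unit components preserves the spaces $\cA(X,Y)$ and the non-unital complex. An operation of $\cA^+$ leaves $\cA$ only when a product is applied to two units. The first such product would be attached to two closed inputs, which would then share a face. So all black vertices produce elements of $\cA$, and a unit can reach an output only along the edge of a unit or of a closed input. Such an edge cannot end at an open output. If it is the only edge at a white vertex, its component is the identity cylinder. Hence no one-letter word $1_X$ is created.
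\end{proof}

\section{Arc systems and the open-closed moduli space}

Let $\wQ^d(S)$ be defined in the same way as $Q^d(S)$, using diagrams drawn on $S$. It is a complex of free $\kk[\Mod(S)]$-modules with coinvariants $Q^d(S)$. In this section we compute its cohomology.

\subsection{Arcs}
A \emph{marked surface} is a compact connected oriented surface with two disjoint finite subsets. The first is a nonempty set of \emph{marked points}, which meets every boundary circle. The second is a set of \emph{white points} in the interior. The marked points divide the boundary into \emph{sides}.

An \emph{arc} joins two marked points, possibly equal. Its interior is embedded and avoids the boundary and the marked and white points. An arc is \emph{inessential} if, alone or together with one side, it bounds a disc with no marked or white point inside. An \emph{arc system} is a set, possibly empty, of isotopy classes of essential arcs that can be drawn disjointly. Cutting along it gives \emph{pieces}, which are again marked surfaces. The system \emph{fills} if every piece is a disc with no interior marked point and at most one white point.

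We use the following elementary facts; see \cite[Ch.~1]{FM} and \cite{Hat}. Finitely many essential arcs can be drawn so that each pair has the minimal number of crossings. The size of an arc system on a given surface is bounded. The systems containing a given one correspond to the arc systems on its pieces.

\begin{lemma}\label{lem:surgery}
Let $p$ be a marked point of a marked surface. Let $B$ be the simplicial complex of arc systems in which every arc has an end at $p$. If $B$ is nonempty, it is contractible.
\end{lemma}
\begin{proof}
Fix a vertex $x$ of $B$, oriented away from $p$. We show that the inclusion of any finite subcomplex $K$ is nullhomotopic, by induction on the total number of crossings of its vertices with $x$. Draw all these arcs with minimal crossings. If none of them crosses $x$, then $K$ lies in the star of $x$.

Otherwise, let $z\in K$ pass through the first crossing along $x$. Cut $z$ at this point and join both halves to $p$ along $x$. After a small push we obtain two arcs $z',z''$ ending at $p$, which together with $z$ bound a thin triangle $\Delta$. Each of them crosses $x$ fewer times than $z$ does. Each is disjoint from $z$, and from every vertex of $K$ that is disjoint from $z$.

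We claim that $z'$ or $z''$ is essential. Suppose instead that both cut off discs as in the definition. Neither disc contains $\Delta$, since $z$ is essential. So $z$ cuts off the union of $\Delta$ and the two discs, which is a disc bounded by $z$ and at most two sides. Since $z$ is essential there are exactly two. They are distinct sides at $p$, so neither is a loop, and $z$ joins their other ends. This contradicts the fact that $z$ has an end at $p$.

Say $z'$ is essential. If $\rho$ is a simplex of $K$ containing $z$, then $\rho\cup\{z'\}$ is a simplex of $B$. So the inclusion of $K$ is homotopic to the simplicial map that replaces $z$ by $z'$, and the image of that map has fewer crossings.
\end{proof}

\subsection{Quivers with a given skeleton}
Let $S$ be connected. If $S$ is a unit component or a disc with two intervals, then $\Mod(S)$ is trivial and there is only one quiver. We exclude these cases until Section~\ref{sec:det}.

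Regard each incoming circle of $S$ as the union of an incoming interval around its base point and a free interval. Collapse each component of the free boundary to a marked point, and each outgoing circle to a white point. This gives a marked surface $\widehat S$ with one side for each input and each open output. A maximal arc system on $\widehat S$ fills, and its pieces are triangles and monogons containing a white point.

The \emph{skeleton} $G$ of a quiver drawn on $S$ is obtained by deleting the units, smoothing out the bivalent sources, and forgetting the directions and the start edges. It is a ribbon graph drawn on $\widehat S$ whose black vertices are at least trivalent. We use two standard facts to describe the quivers with a given skeleton.
\begin{itemize}
\item Such drawn ribbon graphs correspond bijectively to filling arc systems $\tau$, by taking dual graphs. There is a vertex for each piece and an edge for each arc or side. An isotopy cannot permute or reverse the arcs, so a drawn graph has no symmetries. (See \cite{Har,Ega}.)
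\item Collapsing the outgoing circles gives a surjection from $\Mod(S)$ onto the corresponding mapping class group of $\widehat S$. Its kernel is free abelian on the Dehn twists about these circles \cite[Lem.~3.17, Prop.~3.19]{FM}.
\end{itemize}

Let $D_\tau\subset\wQ^d(S)$ be the span of the quivers whose skeleton $G$ is dual to $\tau$. Such a quiver is determined by two independent choices.
\begin{enumerate}
\item[(A)] Each edge of $G$ is either directed or given a bivalent source in its middle. The result must be acyclic, the inputs must be sources, the outputs must be sinks, and each black vertex must have an outgoing edge.
\item[(B)] The edges of $G$ divide each outgoing circle into $0$-cells and $1$-cells. The start is either an edge of $G$, which is a $0$-cell, or a unit placed in a $1$-cell. Moving it once around the circle changes the drawing by a Dehn twist. By the second fact above, the choice at each white vertex is therefore a cell of the universal cover $\RR$ of the circle.
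\end{enumerate}

The differential decomposes as $\del=\del_0+\sum_y\del_y$. Here $\del_y:D_\tau\to D_{\tau\cup y}$ consists of the splittings that add the arc $y$. The part $\del_0$ preserves the skeleton, and has terms of two kinds. The first kind puts a source on a directed edge,
\[ v\longrightarrow w\qquad\rightsquigarrow\qquad v\longleftarrow\bullet\longrightarrow w, \]
where $v$ is black and has another outgoing edge. The second kind splits off a unit together with one of its neighbors. By (R1), this replaces a $1$-cell in (B) by the difference of its endpoints. Since $\del^2=0$, we have $\del_0^2=0$, and each $\del_y$ anticommutes with $\del_0$.

Call a quiver \emph{simple} if it has no units and each black vertex of its skeleton has exactly one outgoing edge. These edges then form a spanning forest rooted at the outputs, and all the other edges, except those of the inputs, carry sources. Since $G$ is connected and has an output, every $D_\tau$ contains a simple quiver.

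\begin{lemma}\label{lem:fiber}
The cohomology of $(D_\tau,\del_0)$ is a line, spanned by the class of any simple quiver. Each map $\del_y:D_\tau\to D_{\tau\cup y}$ induces an isomorphism on cohomology.
\end{lemma}
\begin{proof}
Fix a simple quiver. Number the black vertices $v_1,\dots,v_r$ of $G$ so that the outgoing edge $e_i$ of $v_i$ ends at an output or at some $v_j$ with $j<i$. Let $E_i\subset D_\tau$ be spanned by the quivers in which $e_j$ is the only outgoing edge of $v_j$ for all $j\le i$. These are subcomplexes, with $E_0=D_\tau$.

The quotient $E_{i-1}/E_i$ is spanned by the quivers in $E_{i-1}$ in which $v_i$ has an outgoing edge other than $e_i$. In such a quiver $e_i$ cannot point towards $v_i$, so it either points away from $v_i$ or carries a source. Both options are allowed whatever the other choices are. In particular the first creates no cycle, because every directed path from the other end of $e_i$ follows the forest through earlier vertices. The quivers of the second type span a subcomplex, and the component of $\del_0$ from the first type to the second is a bijection of bases, up to sign. So $E_{i-1}/E_i$ is the cone of an isomorphism, and is acyclic.

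In $E_r$ only the choices (B) remain. This complex is a tensor product of cellular chain complexes of $\RR$, so its cohomology is a line spanned by any vertex. This proves the first claim.

The arc $y$ determines how the half-edges at one vertex of $G$ are divided. In a simple quiver the direction of the new edge is forced: it must point to the white vertex, or to the side containing the outgoing edge. So $\del_y$ sends a simple quiver to a simple quiver, up to sign.
\end{proof}

\begin{example}
For the cylinder from one circle to another, $\widehat S$ is a monogon with a white point, and $\wQ^d(S)=D_\varnothing$ is the chain complex of $\RR$. Its quotient by the Dehn twist is spanned by the identity and Connes' operator. For the disc with three outgoing intervals, $D_\varnothing$ has seven generators. They are the faces of a triangle, whose vertices are the three simple quivers.
\end{example}

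\subsection{Adding an arc}
For any arc system $\sigma$ on $\widehat S$, filling or not, let
\[ F_\sigma=\bigoplus_{\tau\supseteq\sigma,\ \tau\text{ fills}}D_\tau . \]
This is a subcomplex of $F_\varnothing=\wQ^d(S)$, since $\del$ never removes an arc.

\begin{proposition}\label{prop:add}
If the arc $x$ can be added to $\sigma$, the inclusion $F_{\sigma\cup x}\subset F_\sigma$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
We use downward induction on the size of $\sigma$. Let $P$ be the piece of $\sigma$ containing $x$, and let $p$ be a marked point of $P$ at which $x$ ends. Let $B$ be the complex of Lemma~\ref{lem:surgery} for $(P,p)$, and let $F'\subset F_\sigma$ be the sum of the $F_{\sigma\cup z}$ over the vertices $z$ of $B$. We show that both inclusions $F_{\sigma\cup x}\subset F'\subset F_\sigma$ are quasi-isomorphisms.

\medskip\noindent\textbf{Step 1: $F'\subset F_\sigma$.} The quotient is the sum of the $D_\tau$ over the filling systems $\tau\supseteq\sigma$ that contain no vertex of $B$. If $p$ is interior to $P$, there is no such $\tau$. The same holds if $p$ is the only marked point on its boundary circle. For then that circle would bound a piece of $\tau$, so $P$ would be a monogon with at most one white point, and could not contain $x$.

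So we may assume that two distinct sides of $P$ meet at $p$. Let $y$ be the arc that runs alongside them and cuts off a triangle. It does not end at $p$. It is essential, since otherwise $P$ would be a bigon or a triangle without white points, and again could not contain $x$.

Every arc of $P$ that does not end at $p$ can be made disjoint from $y$. Adding or removing $y$ only cuts a triangle off a piece or glues it back, which does not affect whether a system fills. Hence the systems in the quotient come in pairs $\{\tau,\tau\cup y\}$. Filter the quotient by the number of arcs other than $y$. This filtration is finite, and its associated graded is the sum of the cones of the maps $\del_y:D_\tau\to D_{\tau\cup y}$. These are acyclic by Lemma~\ref{lem:fiber}.

\medskip\noindent\textbf{Step 2: $F_{\sigma\cup x}\subset F'$.} Consider the Mayer-Vietoris sequence
\[ \cdots\to\bigoplus_{\dim\rho=1}F_{\sigma\cup\rho}\to\bigoplus_{\dim\rho=0}F_{\sigma\cup\rho}\to F'\to0, \]
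where $\rho$ runs over the simplices of $B$. It is exact, because each quiver in $F'$ contributes the augmented chain complex of a simplex, namely the one formed by its arcs that lie in $B$. It has finite length, so it gives a convergent spectral sequence from the homology of $B$ with coefficients $\rho\mapsto H^*(F_{\sigma\cup\rho})$ to $H^*(F')$.

By induction, every inclusion of simplices induces an isomorphism on these coefficients, so they form a local system. Since $B$ is contractible, the spectral sequence collapses to the stalk at the vertex $x$. That is, $H^*(F_{\sigma\cup x})\to H^*(F')$ is an isomorphism.
\end{proof}

\subsection{The determinant line}\label{sec:det}
It remains to identify the cohomology as a graded representation of $\Mod(S)$. The algebra $\kk$ of Lemma~\ref{lem:examples} has normalized Hochschild complex $\kk$. Forgetting the labels and acting on this algebra therefore gives chain maps of degree zero
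\[ \varepsilon:\wQ^0(S)\to Q^0(S)\to\kk . \]
They are invariant under $\Mod(S)$ and multiplicative under composition.

\begin{theorem}\label{thm:resolution}
For every $S$ and $d$, the map $\varepsilon$ induces an equivariant quasi-isomorphism $\wQ^d(S)\to\cL(S)^{\otimes d}$.
\end{theorem}
\begin{proof}
By \eqref{eq:or} we have $\wQ^d(S)=\wQ^0(S)\otimes\cL(S)^{\otimes d}$ as complexes of $\Mod(S)$-modules, so we may take $d=0$. Both sides are multiplicative under disjoint union, so we may take $S$ connected. In the cases excluded above there is a single quiver, and $\varepsilon$ does not vanish on it.

In the other cases, choose a maximal arc system $\tau$. By Proposition~\ref{prop:add}, the inclusion of $F_\tau=D_\tau$ into $\wQ^0(S)$ is a quasi-isomorphism. By Lemma~\ref{lem:fiber}, the cohomology is spanned by a simple quiver $\Gamma$ dual to $\tau$. The black vertices of $\Gamma$ are products and bivalent sources, and its white vertices are univalent. When we evaluate $\Gamma$ on $\kk$, every edge carries the element $1$, so $\varepsilon(\Gamma)\neq0$.
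\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The complex $\wQ^d(S)$ is bounded, since arc systems have bounded size. It consists of free $\kk[\Mod(S)]$-modules and is quasi-isomorphic to $\cL(S)^{\otimes d}$. Its coinvariants $Q^d(S)$ therefore compute
\[ H_{-*}(\Mod(S),\cL(S)^{\otimes d})=H_{-*}(\cM(S),\cL^{\otimes d}). \]

Composition of drawn quivers is a chain map
\[ \wQ^d(S_2)\otimes\wQ^d(S_1)\to\wQ^d(S_2\circ S_1), \]
equivariant for the gluing homomorphism $\Mod(S_2)\times\Mod(S_1)\to\Mod(S_2\circ S_1)$. Since $\varepsilon$ is multiplicative, this map covers the $d$th power of \eqref{eq:L}. By the comparison theorem for free resolutions, it induces the gluing map on group homology.
\end{proof}

\begin{remark}
The group $\Mod(S)$ acts trivially on $H_*(\del_\out S)$, and symplectically on the first homology of the surface obtained by capping off $\del S$. Hence it acts on $\cL(S)$ by the sign of the permutation of the free circles. When there are no free circles, $\wQ^d(S)$ is thus independent of $d$ up to shift, and so is $Q^d(S)$. This recovers the comparison of even and odd dimensions in \cite[Sec.~6.2]{KTV}.
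\end{remark}

\begin{thebibliography}{AW\v{Z}}

\bibitem[AW\v{Z}]{AWZ} A.~Andersson, T.~Willwacher and M.~\v{Z}ivkovi\'c, \emph{Oriented hairy graphs and moduli spaces of curves}, arXiv:2005.00439.

\bibitem[Cos]{Cos} K.~Costello, \emph{Topological conformal field theories and Calabi-Yau categories}, Adv. Math. 210 (2007).

\bibitem[Ega]{Ega} D.~Egas Santander, \emph{Comparing fat graph models of moduli space}, arXiv:1508.03433.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Gan]{Gan} S.~Ganatra, \emph{Cyclic homology, $S^1$-equivariant Floer cohomology, and Calabi-Yau structures}, Geom. Topol. 27 (2023).

\bibitem[Gia]{Gia} J.~Giansiracusa, \emph{Moduli spaces and modular operads}, Morfismos 17 (2013).

\bibitem[GW]{GW} S.~Gupta and M.~Wolf, \emph{Quadratic differentials, half-plane structures, and harmonic maps to trees}, Geom. Funct. Anal. 26 (2016).

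\bibitem[Har]{Har} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986).

\bibitem[Hat]{Hat} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).

\bibitem[HV]{HV} A.~Hatcher and K.~Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom. Topol. 17 (2017).

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, in: Homological Mirror Symmetry, Lecture Notes in Phys. 757, Springer, 2009.

\bibitem[KTV]{KTV} M.~Kontsevich, A.~Takeda and Y.~Vlassopoulos, \emph{Pre-Calabi-Yau algebras and topological quantum field theories}, arXiv:2112.14667.

\bibitem[Mer1]{Mer1} S.~Merkulov, \emph{Pre-Calabi-Yau algebras and oriented gravity properad}, arXiv:2501.11158.

\bibitem[Mer2]{Mer2} S.~Merkulov, \emph{A complex of ribbon quivers and $\mathcal{M}_{g,m}$}, arXiv:2503.02020.

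\bibitem[TZ]{TZ} T.~Tradler and M.~Zeinalian, \emph{Algebraic string operations}, K-Theory 38 (2007).

\bibitem[WW]{WW} N.~Wahl and C.~Westerland, \emph{Hochschild homology of structured algebras}, Adv. Math. 288 (2016).

\bibitem[\v{Z}iv]{Ziv} M.~\v{Z}ivkovi\'c, \emph{Multi-directed graph complexes and quasi-isomorphisms between them I: oriented graphs}, High. Struct. 4 (2020).

\end{thebibliography}

\end{document}
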